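\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\rs}{\rho_{\rm sp}}
\newcommand{\rt}{\rho_{\rm ti}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Exact orders of convergence in almost periodic\\
homogenization of parabolic systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case $L^2$ homogenization error of the initial-Dirichlet
problem for parabolic systems with almost periodic coefficients, for arbitrary
moduli of almost periodicity in space and in time. The error is the sum of two
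terms. The spatial term depends on the domain. It is a weighted $L^1$ mean of the
spatial modulus if the boundary has a flat piece, and a smaller weighted $L^2$ mean
if the boundary is curved, for instance real analytic. The temporal term depends on
the lateral data. It saturates at $\e^2$ for data independent of time and at
$\e^{3/2}$ for general data. The spatial part of the estimate needs no assumption on
the time dependence of the coefficients.
\end{abstract}

\section{Introduction}

The aim of this paper is to find the exact order of the $L^2$ error in the
homogenization of parabolic systems whose coefficients are almost periodic in space
and time. The operators are $\partial_t+\mathcal L_\e$, where
\[
\mathcal L_\e=-\dv\big[A(x/\e,t/\e^2)\nabla\big],\qquad \e>0.
\]
The matrix $A=(a_{ij}^{\alpha\beta})$, $1\le i,j\le d$, $1\le\alpha,\beta\le m$, is
real and measurable, need not be symmetric, and satisfies
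\begin{equation}\label{ell}
A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\mu^{-1}|\xi|
\qquad\text{for }\xi\in\R^{m\times d}.
\end{equation}
For a bounded domain $\Omega\subset\R^d$ and $0<T<\infty$, let $u_\e$ solve
\begin{equation}\label{IDP}
\left\{\begin{aligned}
(\partial_t+\mathcal L_\e)u_\e&=F&&\text{in }\Omega_T=\Omega\times(0,T),\\
u_\e&=g&&\text{on }S_T=\partial\Omega\times(0,T),\\
u_\e&=h&&\text{on }\Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
Suppose that $A$ is \emph{uniformly almost periodic}, that is, a uniform limit of
trigonometric polynomials. Then $u_\e$ converges to the solution $u_0$ of the same
problem for $\partial_t-\dv(\hat A\nabla)$. The matrix $\hat A$ is constant, and its
ellipticity constants depend only on $d,m,\mu$ \cite{ZKO}. We measure $u_0$ in the
space $W=W^{2,1}_2(\Omega_T)$, with norm
$\|u\|_W=\|u\|_{L^2(0,T;H^2(\Omega))}+\|\partial_tu\|_{L^2(\Omega_T)}$.

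Write $\tau_Yf=f(\cdot+Y)$. Geng and Shi \cite[Theorem 1.3]{GShi} bound
$\|u_\e-u_0\|_{L^2(\Omega_T)}$ in $C^{1,1}$ cylinders by means of the modulus
\[
\rho(R)=\sup_{Y\in\R^{d+1}}\ \inf_{|Z|\le R}\|\tau_YA-\tau_ZA\|_\infty .
\]
Their rate is never better than $\e^{1/2}$. For $\rho(R)=O(R^{-a})$ their proof gives
exponents below $a/(2+2a)$. Since space and time enter the true rate differently, we
measure them separately:
\begin{align*}
\rs(R)&=\sup_{y\in\R^d}\ \inf_{|z|\le R,\ |\sigma|\le R^2}
\|\tau_{(y,0)}A-\tau_{(z,\sigma)}A\|_\infty,\\
\rt(R)&=\sup_{s\in\R}\ \inf_{z\in\R^d,\ |\sigma|\le R}
\|\tau_{(0,s)}A-\tau_{(z,\sigma)}A\|_\infty .
\end{align*}
Both functions are nonincreasing. Moreover $\rt\le\rho$, and $\rs(R)\le\rho(R)$ for
$R\ge1$. The rates will be weighted means of the form
\[
\N_{s,p}(\varrho;L)=\Big(\int_0^1\big[r^s\varrho(Lr)\big]^p\,\frac{dr}r\Big)^{1/p}.
\]
We call a bounded $C^{1,1}$ domain with unit normal $n$ \emph{curved} if there are
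$C>0$ and $\gamma\in(0,1]$ such that
\begin{equation}\label{curved}
\mathcal H^{d-1}\{x\in\partial\Omega:\ |n(x)-e|\le\theta\}\le C\theta^\gamma
\qquad\text{for all unit vectors $e$ and all }\theta>0 .
\end{equation}
For $d\ge2$ this holds if $\partial\Omega$ is $C^2$ and its second fundamental form
is nowhere zero, as for a ball. It also holds if $\partial\Omega$ is real analytic.
Indeed, $|n-e|^2$ then vanishes at most to finite order, and \eqref{curved} follows
from the standard sublevel set estimate and compactness.

The first result is the upper bound.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded $C^{1,1}$ domain. Let $p=1$, or let $p=2$ and $\Omega$ be
curved. Suppose that $A$ is uniformly almost periodic and satisfies \eqref{ell}, and
that $u_0\in W$. Then for every $\e>0$,
\begin{equation}\label{rate1}
\|u_\e-u_0\|_{L^2(\Omega_T)}\le
C\big\{\N_{1,p}(\rs;\e^{-1})+\N_{3/4,2}(\rt;\e^{-2})\big\}\|u_0\|_W .
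\end{equation}
If $g$ does not depend on $t$, then
\begin{equation}\label{rate2}
\|u_\e-u_0\|_{L^2(\Omega_T)}\le
C\big\{\N_{1,p}(\rs;\e^{-1})+\N_{1,1}(\rt;\e^{-2})\big\}\|u_0\|_W .
\end{equation}
The constant $C$ depends only on $d,m,\mu,\Omega$ and $T$.
\end{theorem}

Every term in these estimates is attained, for every pair of moduli and every $\e$.

\begin{theorem}\label{sharp}
Let $\Omega$ be a bounded $C^{1,1}$ domain and $\mu\le1/2$. Let
$\varrho_1,\varrho_2:(0,\infty)\to[0,1]$ be nonincreasing and tend to zero at
infinity. Denote by $\mathcal E(\e)$ the supremum of
$\|u_\e-u_0\|_{L^2(\Omega_T)}/\|u_0\|_W$ over all data with $0\ne u_0\in W$ and all
uniformly almost periodic $A$ satisfying \eqref{ell}, $\rs\le\varrho_1$ and
$\rt\le\varrho_2$. Denote by $\mathcal E_0(\e)$ the same supremum restricted to
$g=0$. Put $p=1$ if $\partial\Omega$ contains a relatively open piece of a
hyperplane, and $p=2$ if $\Omega$ is curved. Then for all $\e>0$,
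\begin{align*}
\mathcal E(\e)&\simeq\N_{1,p}(\varrho_1;\e^{-1})+\N_{3/4,2}(\varrho_2;\e^{-2}),\\
\mathcal E_0(\e)&\simeq\N_{1,p}(\varrho_1;\e^{-1})+\N_{1,1}(\varrho_2;\e^{-2}),
\end{align*}
with constants depending only on $d,m,\mu,\Omega,T$. The lower bounds with $p=2$
hold in every bounded $C^{1,1}$ domain.
\end{theorem}

In terms of the single modulus $\rho$ the result reads as follows.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, for $0<\e\le1$,
\[
\|u_\e-u_0\|_{L^2(\Omega_T)}\le C\eta_p(\e)\|u_0\|_W,\qquad
\eta_p(\e)=\e\Big(1+\int_0^{1/\e}R^{p-1}\rho(R)^p\,dR\Big)^{1/p}.
\]
On a curved domain, with $\mu$ and $\varrho=\varrho_1$ as in Theorem \ref{sharp}, the
rate $O(\e)$ holds uniformly in the class $\rho\le\varrho$ if and only if
$\int_0^\infty R\varrho(R)^2\,dR<\infty$.
\end{corollary}

\begin{remark}
Let $\varrho_1(R)=(1+R)^{-a}$ and $\varrho_2(R)=(1+R)^{-b}$. Away from the thresholds
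$a=1$, $b=3/4$ and $b=1$,
\[
\mathcal E(\e)\simeq\e^{\min(a,1)}+\e^{\min(2b,3/2)},\qquad
\mathcal E_0(\e)\simeq\e^{\min(a,1)}+\e^{\min(2b,2)}\qquad(\e\le1).
\]
Thus decay like $R^{-1/2}$ in time is enough for the rate $O(\e)$. For $a=1$ the
spatial term is $\e|\log\e|$ in a domain with a flat piece, but only
$\e|\log\e|^{1/2}$ in a ball. If $\rho(R)=O((\log R)^{-N})$ with any $N>0$, the error
is $O(|\log\e|^{-N})$.

For domains that are neither curved nor have a flat piece, we do not determine the
exact spatial term. It lies between $\N_{1,2}$ and $\N_{1,1}$, and these differ at
most by the factor $C[\log(2+1/\N_{1,2})]^{1/2}$.
\end{remark}

The last result isolates the spatial part. Here nothing is assumed about the
dependence on time, so a homogenized operator need not exist.

\begin{theorem}\label{notime}
Let $\Omega$ and $p$ be as in Theorem \ref{main}, and let $A$ be any measurable
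matrix satisfying \eqref{ell}. For each $\e>0$ there is a matrix $\bar A(t)$,
independent of $x$ and of the data, with the following properties. Its ellipticity
constants depend only on $d,m,\mu$. If the solution $\bar u$ of \eqref{IDP} with
$\partial_t-\dv(\bar A(t)\nabla)$ in place of $\partial_t+\mathcal L_\e$ belongs to
$W$, then
\[
\|u_\e-\bar u\|_{L^2(\Omega_T)}\le C\,\N_{1,p}(\rs;\e^{-1})\,\|\bar u\|_W ,
\]
where $C$ depends only on $d,m,\mu,\Omega$ and $T$.
\end{theorem}

For periodic parabolic systems the rate $O(\e)$ is due to Geng and Shen \cite{GS17}.
For periodic coefficients $A(x/\e,t/\e^k)$ they obtained in \cite{GS20} the error
$\e+\e^{k/2}$, relative to the homogenized matrix of $A(y,\e^{2-k}s)$. Since our
constants do not depend on $A$, Theorem \ref{main} improves this, for continuous $A$,
to $\e+\e^{3k/4}$, and to $\e+\e^k$ for lateral data independent of time. For random
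parabolic systems see \cite{GX}.

In the almost periodic elliptic setting, quantitative results begin with Kozlov
\cite{Koz}. The modulus $\rho$ was introduced by Shen \cite{Shen} and used for
Lipschitz estimates in \cite{AS}. Armstrong, Gloria and Kuusi \cite{AGK} obtained
bounded correctors from higher-order moduli. Shen and Zhuge \cite{SZ} allowed
coefficients that are almost periodic in the sense of Weyl, and proved the rate
$O(\e)$ when one such modulus is $O(R^{-a})$ with $a>1$. For $a\le1$ their bounds
lose an arbitrarily small power. Recently Niu, Wang, Xu and Zhuge \cite{NWXZ}
obtained sharp growth rates for quasiperiodic elliptic correctors by
Littlewood--Paley methods. For almost periodic parabolic systems, the closest result
known to us is that of \cite{GShi}.

\begin{remark}
The gain on curved domains passes to the elliptic Dirichlet problem. Let $A=A(y)$,
and let $v_\e$ and $v_0\in H^2(\Omega)$ be the elliptic solutions with the same data.
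Take $u_0(\cdot,t)=v_0$. By the energy inequality,
$\|u_\e(t)-v_\e\|_{L^2}\le e^{-ct}\|v_0-v_\e\|_{L^2}$. Hence Corollary \ref{cor} gives
$\|v_\e-v_0\|_{L^2(\Omega)}\le C\eta_2(\e)\|v_0\|_{H^2(\Omega)}$.
\end{remark}

We next outline the proofs. We decompose the approximate corrector $\chi$ of
\cite{Shen,GShi} into dyadic frequency blocks, as is done on the torus in
\cite{NWXZ}, and estimate the blocks without loss. This combines an ergodic
inequality in the spirit of \cite{AGK,SZ} with the compactness method of Avellaneda
and Lin \cite{AL}. The corrector need not be of the size of the error, so the usual
two-scale expansion cannot be used. In place of $\chi\nabla\bar u$ we use the
solution of a heat equation. Its residual is a commutator, which we estimate by a
paraproduct decomposition \cite{Bony}, and no flux corrector is needed. In the
interior the blocks are orthogonal and add up in $\ell^2$. On a flat boundary they
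may add up in $\ell^1$. We show that on a curved boundary they are again almost
orthogonal. Curvature plays a related role for oscillating boundary data \cite{GM}.
The boundary layer is then handled by the duality argument of Suslina \cite{Sus}, as
in \cite{GS17}. Finally $\bar A(t)$ is averaged in time. The exponent $3/4$ is the
time regularity of lateral traces of functions in $W$.

We close with notation. For $X=(x,t)$ put $|X|_*=\max(|x|,|t|^{1/2})$ and
$Q_r(X)=B(x,r)\times(t-r^2,t)$. The same length is used for frequencies
$\Xi=(\xi,\lambda)$. The \emph{spectrum} of a function is the support of its Fourier
transform. We identify $y\in\R^d$ with $(y,0)$, and write $\|\cdot\|_2$ and
$\|\cdot\|_\infty$ for norms on $\R^{d+1}$. We put $r_j=2^{-j}$. In Sections 2 and 3
constants depend only on $d,m,\mu$, unless stated otherwise. Later they may also
depend on $\Omega$ and $T$.

\section{Preliminaries and a compactness argument}

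To prove the upper bounds we fix $\e$ and rename $A(x/\e,t/\e^2)$ as $A$. The moduli
become $\rs(\cdot/\e)$ and $\rt(\cdot/\e^2)$, and $\hat A$ is unchanged. So we may
assume $\e=1$. We also multiply all solutions by $e^{-t}$, which leads to the operator
\[
P=\partial_t+1-\dv(A\nabla).
\]
Through Section 5, $A$ is only assumed to be measurable and to satisfy \eqref{ell}.

Define
\[
\|f\|_{(r)}=\sup_{X\in\R^{d+1}}\Big(\fint_{Q_r(X)}|f|^2\Big)^{1/2}.
\]
These norms are translation invariant, and for $r\le R$ we have
$c\|f\|_{(R)}\le\|f\|_{(r)}\le(R/r)^{(d+2)/2}\|f\|_{(R)}$.

Fix a real even Schwartz function $\Phi$ with $\hat\Phi=1$ for $|\Xi|_*\le1$ and
$\hat\Phi=0$ for $|\Xi|_*\ge2$. Let $S_r$ be convolution with
$\Phi_r=r^{-d-2}\Phi(x/r,t/r^2)$. Then $\|S_rf\|_\infty\le C\|f\|_{(r)}$. Put
$\Delta_0=S_1$ and $\Delta_j=S_{r_j}-S_{2r_j}$ for $j\ge1$. For $j\ge1$ the spectrum
of $\Delta_jf$ lies in $\{1/2\le r_j|\Xi|_*\le2\}$.

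Let $\Gamma$ be the fundamental solution of $\partial_t+1-\Delta$. Both $\Gamma$ and
$\nabla\Gamma$ are integrable on $\R^{d+1}$. Put $\Gamma_0=S_{1/4}\Gamma$ and
$\Gamma_j=(S_{r_j/4}-S_{16r_j})\Gamma$ for $j\ge1$. Then $\Gamma*f=\Gamma_j*f$ whenever
the spectrum of $f$ lies in
\[
\mathcal R_j=\{1/4\le r_j|\Xi|_*\le3\}\quad(j\ge1),\qquad \mathcal R_0=\{|\Xi|_*\le3\}.
\]
Rescaling the symbol $(i\lambda+1+|\xi|^2)^{-1}$ gives
\begin{equation}\label{kernel}
\int|\nabla^l\Gamma_j(Y)|\,(1+|Y|_*/r_j)\,dY\le Cr_j^{2-l},\qquad l=0,1,2 .
\end{equation}

We shall use two known facts.

\begin{lemma}[{\cite[Lemma 6.1]{GShi}}]\label{energy}
Let $S>0$ and $\|f\|_{(S)}<\infty$. The equation
$(\partial_t+S^{-2})w-\dv(A\nabla w)=\dv f$ in $\R^{d+1}$ has a unique solution with
$\|w\|_{(S)}+\|\nabla w\|_{(S)}<\infty$. It satisfies
$S^{-1}\|w\|_{(S)}+\|\nabla w\|_{(S)}\le C\|f\|_{(S)}$.
\end{lemma}

\begin{lemma}[Dong and Kim \cite{DK}]\label{DK}
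Let $\Omega$ be a bounded $C^{1,1}$ domain, and let $B=B(t)$ be measurable and satisfy
\eqref{ell}. If $(\partial_t+1)v-\dv(B\nabla v)=F\in L^2(\Omega_T)$ and $v=0$ on the
parabolic boundary, then $\|v\|_W\le C\|F\|_{L^2(\Omega_T)}$, where $C$ depends only
on $d,m,\mu,\Omega,T$.
\end{lemma}

Lemma \ref{energy} with $f=A$ defines the approximate correctors $\chi_S$ and their
fluxes $q_S$:
\[
(\partial_t+S^{-2})\chi_S=\dv q_S,\qquad q_S=A(I+\nabla\chi_S).
\]
We view $\chi_S$, $\nabla\chi_S$ and $q_S$ as linear maps on $\R^{m\times d}$, and we
write $\chi=\chi_1$ and $q=q_1$. For $Y,Z\in\R^{d+1}$ put
\begin{equation}\label{wf}
w=\tau_Y\chi-\tau_Z\chi,\qquad f=(\tau_YA-\tau_ZA)(I+\tau_Z\nabla\chi),\qquad
D=\|\tau_YA-\tau_ZA\|_\infty .
\end{equation}
Then
\begin{equation}\label{weq}
(\partial_t+1)w-\dv\big((\tau_YA)\nabla w\big)=\dv f,\qquad
\tau_Yq-\tau_Zq=(\tau_YA)\nabla w+f ,
\end{equation}
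and Lemma \ref{energy} gives
\begin{equation}\label{west}
\|w\|_{(1)}+\|\nabla w\|_{(1)}+\|f\|_{(1)}\le CD .
\end{equation}

\begin{lemma}\label{bern}
There is $c_0=c_0(d)\in(0,1)$ with the following property. Let $H$ be a subspace of
$\R^{d+1}$, and let $v$ be bounded with spectrum in $\{|\Xi|_*\le2/r\}$. If zero is a
pointwise limit of averages of the translates $\tau_Yv$, $Y\in H$, then
\[
\|v\|_\infty\le2\sup_{Y\in H}\ \inf_{|Z|_*\le c_0r}\|\tau_Yv-\tau_Zv\|_\infty .
\]
\end{lemma}

\begin{proof}
The hypothesis gives $\|v\|_\infty\le\sup_{Y\in H}\|\tau_Yv-v\|_\infty$. Since
$v=S_{r/2}v$, we have $\|\tau_Zv-v\|_\infty\le\frac12\|v\|_\infty$ for
$|Z|_*\le c_0r$ if $c_0$ is small. Now use the triangle inequality.
\end{proof}

The next lemma is proved by Tartar's method of oscillating test functions
\cite{Tar}.

\begin{lemma}\label{compact}
Let $A_n$ satisfy \eqref{ell}, and suppose that their moduli $\rs(R)$ tend to zero as
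$n\to\infty$ for each $R>0$. After passing to a subsequence, there is a matrix
$B=B(t)$, satisfying \eqref{ell} with $\mu^3$ in place of $\mu$, such that the
following holds. Suppose that
$\partial_tw_n-\dv(A_n\nabla w_n)=\dv f_n+F_n$ in $\R^{d+1}$, that $f_n,F_n\to0$ in
$L^2_{\rm loc}$, and that $(w_n,\nabla w_n)\rightharpoonup(w,\nabla w)$ in
$L^2_{\rm loc}$. Then $w_n\to w$ in $L^2_{\rm loc}$ and
$\partial_tw=\dv(B\nabla w)$.
\end{lemma}

\begin{proof}
Let $\chi^n,q^n$ be the corrector and flux of $A_n$ with $S=1$. By Lemma \ref{energy}
and the Aubin--Lions lemma, we may assume that $\chi^n\to\chi^\infty$ strongly and
$q^n\rightharpoonup B$ weakly in $L^2_{\rm loc}$. Given $y\in\R^d$, there are
$Z_n\to0$ with $\|\tau_yA_n-\tau_{Z_n}A_n\|_\infty\to0$. By \eqref{weq} and
\eqref{west}, $\tau_y\chi^\infty=\chi^\infty$ and $\tau_yB=B$. Hence
$(\partial_t+1)\chi^\infty=0$. Since $\|\chi^\infty\|_{(1)}<\infty$, it follows that
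$\chi^\infty=0$.

The Aubin--Lions lemma also gives $w_n\to w$. Let $\mathcal F$ be a weak limit point
of $A_n\nabla w_n$, so that $\partial_tw=\dv\mathcal F$. Fix $E\in\R^{m\times d}$ and
put $v_n=w_n-Ex-\chi^nE$. Then
\[
\partial_tv_n-\dv(A_n\nabla v_n)=\dv f_n+F_n+\chi^nE .
\]
For $0\le\psi\in C_0^\infty(\R^{d+1})$, testing with $\psi v_n$ gives
\[
\int\psi A_n\nabla v_n\cdot\nabla v_n
=\frac12\int|v_n|^2\partial_t\psi-\int A_n\nabla v_n\cdot(v_n\otimes\nabla\psi)+o(1).
\]
The right side converges, because $v_n\to v=w-Ex$ strongly and
$A_n\nabla v_n\rightharpoonup\mathcal F-BE$. As $\partial_tv=\dv(\mathcal F-BE)$, its
limit equals $\int\psi(\mathcal F-BE)\cdot(\nabla w-E)$. Since
$A_n\xi\cdot\xi\ge\mu|\xi|^2\ge\mu^3|A_n\xi|^2$, lower semicontinuity yields
\[
(\mathcal F-BE)\cdot(\nabla w-E)\ge\max\{\mu|\nabla w-E|^2,\ \mu^3|\mathcal F-BE|^2\}
\]
almost everywhere. By density this holds off one null set for all $E$. The choice
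$E=\nabla w(X)$ gives $\mathcal F=B\nabla w$. The case $w_n=0$ gives the ellipticity
of $B$.
\end{proof}

In the following estimate it is essential that $C_0$ does not depend on $K$.

\begin{lemma}\label{step}
There is $C_0=C_0(d,m,\mu)$ such that for each $K\ge1$ there is
$\kappa=\kappa(d,m,\mu,K)\in(0,1/K]$ with the following property. Suppose that
$0<r\le\kappa$ and $\rs(\kappa r)\le\kappa$. If $Pw=\dv f$ in $\R^{d+1}$, and
$w,\nabla w,f$ have finite $\|\cdot\|_{(1)}$ norms, then
\[
\|\nabla w\|_{(r)}\le C_0\|S_{Kr}\nabla w\|_\infty+\kappa^{-1}\|f\|_{(r)} .
\]
\end{lemma}

\begin{proof}
Suppose that the claim fails for $\kappa=1/n$ and all large $n$. We obtain $A_n$,
$w_n$, $f_n$ and radii $s_n\le1/n$ with
\[
\|\nabla w_n\|_{(s_n)}=1,\qquad \|f_n\|_{(s_n)}\le1/n,\qquad
\|S_{Ks_n}\nabla w_n\|_\infty\le1/C_0 .
\]
Since $w_n=\dv\Gamma*((A_n-I)\nabla w_n+f_n)$, we have $\|w_n\|_{(s_n)}\le C$. After
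a translation, $\fint_{Q_{s_n}(0)}|\nabla w_n|^2\ge1/4$.

Put $v_n=s_n^{-1}w_n(s_nx,s_n^2t)-c_n$. This function solves an equation as in Lemma
\ref{compact}, with $F_n=-s_nw_n(s_nx,s_n^2t)\to0$. The rescaled coefficients satisfy
$\rs(1/n)\le1/n$. We choose the constant $c_n$ so that a fixed smooth spatial average
of $v_n(\cdot,0)$ vanishes. The equation and Poincar\'e's inequality then bound $v_n$
in $L^2_{\rm loc}$.

By Lemma \ref{compact}, a subsequence converges to a solution $v$ of
$\partial_tv=\dv(B(t)\nabla v)$ with $\|\nabla v\|_{(1)}\le1$. All spatial
derivatives of $v$ solve the same system. Hence the Caccioppoli and Sobolev
inequalities give $\|\nabla^2v\|_\infty\le CR^{-1}\|\nabla v\|_{(R)}\le C/R$ for all
$R\ge1$. Thus $v=Ex+\beta$ with $E$ and $\beta$ constant, and
\[
|E|=\lim|S_K\nabla v_n(0)|\le1/C_0 .
\]
Caccioppoli's inequality for $v_n-\beta$ now gives
\[
\frac14\le\limsup\fint_{Q_1(0)}|\nabla v_n|^2\le C\fint_{Q_2(0)}|Ex|^2\le CC_0^{-2},
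\]
where $C$ depends only on $d,m,\mu$. This is false if $C_0$ is large.
\end{proof}

\section{Approximate correctors and the matrix $\bar A(t)$}

In this section we estimate the frequency blocks of $\chi$ and $q$. Fix
$p\in\{1,2\}$ and a positive number $\omega\ge\N_{1,p}(\rs;1)$. By monotonicity, for
$0<r\le1$ and $0<c\le1$,
\begin{equation}\label{mono}
\rs(r)\le2\omega/r,\qquad
\big\|\big(r_j\rs(cr_j)\big)_{j\ge0}\big\|_{\ell^p}\le C_c\,\omega .
\end{equation}

Choose $L_n\to\infty$ so that $\fint_{B(0,L_n)}q(y,\cdot)\,dy$ converges weakly in
$L^2_{\rm loc}(\R)$, and call the limit $\bar q(t)$. Then
$\|\bar q\|_{(r)}\le C\|q\|_{(r)}$. For any Schwartz function $\psi$, the averages of
$\tau_y(\psi*q)$ over $y\in B(0,L_n)$ converge pointwise to $\psi*\bar q$. Those of
$\tau_y(\psi*\nabla\chi)$ converge to zero.

\begin{theorem}\label{corr}
There are $\Lambda\ge1$ and $\omega_0>0$ such that the following holds for
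$\omega\le\omega_0$. Let $\delta=r_J\in[\Lambda\omega,2\Lambda\omega)$. Then
$\|\nabla\chi\|_{(\delta)}\le C$, and there are numbers $a_j$, $j\ge0$, with
\begin{equation}\label{aj}
\delta+\rs(r_j)\le a_j\le C,\qquad \|(r_ja_j)\|_{\ell^p}\le C\delta ,
\end{equation}
such that
\begin{equation}\label{blocks}
\|\Delta_j\nabla\chi\|_{(\delta)}+\|\Delta_j(q-\bar q)\|_{(\delta)}\le a_j .
\end{equation}
Moreover, for $0\le i\le j\le J$ and all $Y,Z\in\R^{d+1}$,
\begin{equation}\label{diff}
\|\tau_Y\nabla\chi-\tau_Z\nabla\chi\|_{(r_j)}+\|\tau_Yq-\tau_Zq\|_{(r_j)}
\le C2^{(j-i)/4}\big\{\|\tau_YA-\tau_ZA\|_\infty+a_i\big\}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\phi(r)=\|S_r\nabla\chi\|_\infty+\|S_r(q-\bar q)\|_\infty$. Let $K$ be a power of
two, to be fixed below, and let $\kappa$ be given by Lemma \ref{step}. Put
$\Lambda=2c_0^{-1}\kappa^{-2}$, and take $\omega_0$ so small that $\delta\le\kappa$.
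By \eqref{mono},
\begin{equation}\label{small}
\rs(\kappa r)\le\kappa,\qquad \rs(c_0r)\le\kappa^2\qquad(\delta\le r\le1).
\end{equation}
Let $w,f,D$ be as in \eqref{wf}. Below, $C_1\ge1$ denotes constants that do not
depend on $K$. Let $\delta\le r\le\kappa$. We apply Lemma \ref{step} to the columns
of $\chi$, and then to those of $w$. This gives
\begin{align}
\|\nabla\chi\|_{(r)}&\le C_1\{\phi(Kr)+\kappa^{-1}\},\label{s1}\\
\|\nabla w\|_{(r)}+\|f\|_{(r)}
&\le C_1\phi(Kr)+C_1\kappa^{-2}D\{1+\phi(Kr)\}.\label{s2}
\end{align}

Apply Lemma \ref{bern} with $H=\R^d\times\{0\}$ to $v=S_r(\nabla\chi,q-\bar q)$. The
function $S_r(\tau_Y\bar q-\tau_Z\bar q)$ is a limit of averages of translates of
$S_r(\tau_Yq-\tau_Zq)$. Hence \eqref{weq} gives
$\|\tau_Yv-\tau_Zv\|_\infty\le C_1(\|\nabla w\|_{(r)}+\|f\|_{(r)})$. Using \eqref{s2}
and then \eqref{small}, we obtain
\[
\phi(r)\le C_1\phi(Kr)+C_1\kappa^{-2}\rs(c_0r)\{1+\phi(Kr)\}
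\le2C_1\phi(Kr)+C_1\kappa^{-2}\rs(c_0r).
\]
Now fix $K\ge(2C_1)^4$. Then
\[
r\phi(r)\le\tfrac12(Kr)\phi(Kr)+Cr\rs(c_0r)\qquad(\delta\le r\le\kappa).
\]
For $\kappa\le r\le1$, Lemma \ref{bern} and \eqref{west} give
$\phi(r)\le C\rs(c_0r)$. Take $\ell^p$ norms over $r=r_0,\dots,r_J$ and absorb the
first term on the right. By \eqref{mono},
\[
\|(r_j\phi(r_j))_{0\le j\le J}\|_{\ell^p}\le C\omega .
\]
In particular $\phi(r_j)\le C$ for $j\le J$, so $\|\nabla\chi\|_{(\delta)}\le C$ by
\eqref{s1}. For $j\le J$ define
\[
a_j=\delta+\rs(r_j)+\phi(r_j)+\phi(2r_j)+\phi(Kr_j),
\]
omitting terms whose argument exceeds $1$. For $j>J$ let $a_j$ be a large constant.
Then \eqref{aj} and \eqref{blocks} hold.

It remains to prove \eqref{diff}. Put $V(r)=\|\nabla w\|_{(r)}$. We now know that
$\|f\|_{(r)}\le CD$ for $r\ge\delta$. So Lemma \ref{step} gives
\[
V(r)+CD\le2C_1\{V(Kr)+CD\}\le K^{1/4}\{V(Kr)+CD\}\qquad(\delta\le r\le\kappa).
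\]
We may take the same $C_1$ as above, by enlarging it before $K$ is fixed. Iterate
this inequality from $r=r_j$ until the radius exceeds $\kappa$ or lies in
$(r_i/K,r_i]$. The accumulated factor is at most $2^{(j-i)/4}$. At the last radius
$V\le C(D+a_i)$, by \eqref{west} and \eqref{s2}. Together with \eqref{weq} this gives
\eqref{diff}.
\end{proof}

Put $\chi_{[j]}=\Delta_j\chi$. Since $\bar q$ does not depend on $x$,
\begin{equation}\label{repr}
\chi=\dv\Gamma*(q-\nabla\chi)=\dv\Gamma*(q-\bar q-\nabla\chi).
\end{equation}
Thus \eqref{kernel} and \eqref{blocks} give
\begin{equation}\label{chij}
\|\chi_{[j]}\|_{(\delta)}\le Cr_ja_j\quad(j\ge0),\qquad
\|\chi_{[j]}\|_\infty\le Cr_ja_j\quad(j\le J).
\end{equation}
In particular $\|\chi\|_{(\delta)}\le C$ and
$\|\chi-S_\delta\chi\|_{(\delta)}\le C\delta$.

Fix $0\le\Theta\in C_0^\infty(\R^{d+1})$ with integral one and with $\Theta(-\cdot)$
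supported in $Q_1(0)$. Let $\Theta_\ell$ be its parabolic rescaling.

\begin{lemma}\label{Abar}
There is $N=N(d,m,\mu)$ such that, for small $\omega_0$, the matrix
$\bar A(t)=\Theta_{N\delta}*\bar q$ satisfies $|\bar A|\le C$ and
$\bar AE\cdot E\ge\frac\mu2|E|^2$. After enlarging $a_j$ without affecting
\eqref{aj}, the function $b=q-\bar A-\nabla\chi$ satisfies
\begin{equation}\label{b}
\chi=\dv\Gamma*b,\qquad \|b\|_{(\delta)}\le C,\qquad
\|\Delta_jb\|_{(\delta)}\le a_j .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows from $\|q\|_{(\delta)}\le C$. Let $\ell=N\delta\le1$, fix
$X$, and put $\chi_X=\sum_{r_j\ge\ell}\chi_{[j]}(X)$. By \eqref{chij} and Bernstein's
inequality, a block with $r_j\ge\ell$ oscillates by at most $C\delta\ell/r_j$ on
$Q_\ell(X)$. Each block with $\delta\le r_j<\ell$ is bounded by $C\delta$. Hence
\[
\Big(\fint_{Q_\ell(X)}|\chi-\chi_X|^2\Big)^{1/2}\le\vartheta\ell,\qquad
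\vartheta=CN^{-1}\log(2N).
\]
Let $|E|=1$ and $\psi=\Theta_\ell(X-\cdot)$. Integration by parts gives
$|\int\psi\nabla\chi|\le C\vartheta$. Testing $(\partial_t+1)\chi E=\dv(qE)$ with
$\psi(\chi-\chi_X)E$ gives $|\int\psi\,qE\cdot\nabla\chi E|\le C(\vartheta+\vartheta^2)$.
Since $qE=A(E+\nabla\chi E)$,
\[
(\Theta_\ell*q)(X)E\cdot E\ge\mu\int\psi|E+\nabla\chi E|^2-C(\vartheta+\vartheta^2)
\ge\mu-C(\vartheta+\vartheta^2).
\]
This is at least $\mu/2$ for large $N$. Averaging in $x$ gives the lower bound for
$\bar A$.

Finally, for $j\le J$,
\[
\|\Delta_j(\bar q-\bar A)\|_\infty\le C\ell^2\|\partial_t\Delta_j\bar q\|_\infty
\le C\delta^2r_j^{-2}.
\]
Since $\sum_{j\le J}\delta^2r_j^{-1}\le2\delta$, these numbers may be added to $a_j$.
\end{proof}

\section{Approximate correctors on the lateral boundary}

The shape of $\Omega$ matters only in the following estimate.

\begin{theorem}\label{trace}
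Let $\Omega$ and $p$ be as in Theorem \ref{main}, and let $\delta$ be as in Theorem
\ref{corr}. Then $\|S_\delta\chi\|_{L^{2d+2}(S_T)}\le C\delta$.
\end{theorem}

For $p=1$ this is immediate, since \eqref{chij} gives
$\|S_\delta\chi\|_\infty\le C\delta$. For the rest of this section let $p=2$, and let
$\Omega$ be curved. We first show that an almost periodic frequency block has small
averages along most tangent planes.

\begin{lemma}\label{equi}
Let the graph of $\varphi$ over a cube $V\subset\R^{d-1}$ be a coordinate patch of
$\partial\Omega$, and let $M\ge1$. Suppose that $\|f\|_\infty\le1$, that the spectrum
of $f$ lies in $\{1/2\le|\Xi|_*\le2\}$, and that
\begin{equation}\label{ap}
\sup_{y\in\R^d}\ \inf_{|Z|_*\le K}\|\tau_yf-\tau_Zf\|_\infty\le K^{-1/2}
\qquad\text{for each power of two }K\in[1,M].
\end{equation}
For an interval $I$ of length $M^2$ and $x'\in V$, put
\[
F_I(x')=\sup_{x\in\R^d}\Big|\fint_I\fint_{[0,M]^{d-1}}
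f\big(x+(y',\nabla\varphi(x')\cdot y'),t\big)\,dy'dt\Big| .
\]
Then $\int_VF_I^{d+2}\,dx'\le CM^{-c}$, where $c=c(d,\gamma)>0$.
\end{lemma}

\begin{proof}
Put $f_I=\fint_If\,dt$. Let $\Pi$ be a smooth Fourier multiplier on $\R^d$, equal to
one for $|\xi|\le1/8$ and to zero for $|\xi|\ge1/4$. The spectrum of $\Pi f$ lies in
$\{|\lambda|\ge1/4\}$, so $\Pi f$ is the time derivative of a function bounded by
$C$. Hence $\|\Pi f_I\|_\infty\le CM^{-2}$. The function $v=f_I-\Pi f_I$ is bounded
and Lipschitz, and its spectrum lies in $\{1/8\le|\xi|\le2\}$.

Let $K$ be the largest power of two not exceeding $M^{\gamma/(2d+1)}$. A time shift
by at most $K^2$ changes $f_I$ by at most $2K^2M^{-2}\le2K^{-1/2}$. So by \eqref{ap},
for each $y$ there is $z$ with
\begin{equation}\label{ap2}
|z|\le K,\qquad\|\tau_yv-\tau_zv\|_\infty\le C_2K^{-1/2}.
\end{equation}

Define
\[
\mathcal A_{x'}v(x)=\fint_{[0,M]^{d-1}}v\big(x+(y',\nabla\varphi(x')\cdot y')\big)\,dy',
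\qquad \Lambda(x')=\|\mathcal A_{x'}v\|_\infty .
\]
Then $F_I\le\Lambda+CM^{-2}$. The function $\mathcal A_{x'}v$ is also Lipschitz and
satisfies \eqref{ap2}. Suppose that $\Lambda(x')\ge4C_2K^{-1/2}$, and choose $x_0$ with
$|\mathcal A_{x'}v(x_0)|\ge\frac34\Lambda(x')$. Taking $y=x_0-x_1$ in \eqref{ap2}, we
see that every closed ball $\overline{B(x_1,K)}$ contains a point where
$|\mathcal A_{x'}v|\ge\Lambda(x')/2$. Within distance $c\Lambda(x')$ of that point we
have $|\mathcal A_{x'}v|\ge\Lambda(x')/4$. Therefore, in all cases,
\begin{equation}\label{supmean}
\Lambda(x')^{d+2}\le CK^{-1/2}
+CK^d\liminf_{L\to\infty}\fint_{B(0,L)}|\mathcal A_{x'}v|^2 .
\end{equation}

The symbol $\mathfrak m_{x'}$ of $\mathcal A_{x'}$ satisfies
$|\mathfrak m_{x'}(\xi)|\le C(1+M|\xi'+\xi_d\nabla\varphi(x')|)^{-1}$. The quantity
$|\xi'+\xi_d\nabla\varphi(x')|$ is at least the distance from $\xi$ to the line
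spanned by the normal at $(x',\varphi(x'))$. Using \eqref{curved} with
$\theta=CM^{-1/2}$, we obtain
\[
\sup_{|\xi|\ge1/16}\int_V|\mathfrak m_{x'}(\xi)|^2\,dx'\le CM^{-\gamma/2}.
\]
Let $\eta$ be a Schwartz function with $|\eta|\ge1$ on $B(0,1)$ and $\hat\eta$
compactly supported. Put $v_L=\eta(\cdot/L)v$. On $B(0,L)$ we have
$|\mathcal A_{x'}v|\le|\mathcal A_{x'}v_L|+CM/L$. For large $L$ the spectrum of $v_L$
lies in $\{|\xi|\ge1/16\}$, and $\|v_L\|^2_{L^2(\R^d)}\le CL^d$. By Plancherel's
theorem and Fatou's lemma, the integral over $V$ of the $\liminf$ in \eqref{supmean}
is at most $CM^{-\gamma/2}$. Since $K^dM^{-\gamma/2}\le K^{-1/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Put $\beta_j=\sup_i2^{-|i-j|/4}r_ia_i$. Then $\|(\beta_j)\|_{\ell^2}\le C\delta$, and
$\|\chi_{[j]}\|_\infty\le C\beta_j$ for $j\le J$.

Let $j\le J$ and $K=2^{j-i}$ with $0\le i\le j$. Given $y$, there is $Z$ with
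$|Z|_*\le Kr_j=r_i$ and $\|\tau_yA-\tau_ZA\|_\infty\le2a_i$, by \eqref{aj}. From
\eqref{repr}, \eqref{kernel} and \eqref{diff},
\[
\|\tau_y\chi_{[j]}-\tau_Z\chi_{[j]}\|_\infty\le Cr_jK^{1/4}a_i
=CK^{-3/4}r_ia_i\le CK^{-1/2}\beta_j .
\]
Thus, for $1\le j\le J$ and $M\le2^j$, Lemma \ref{equi} applies to
$(C\beta_j)^{-1}\chi_{[j]}(r_jx,r_j^2t)$.

Cover $S_T$ by finitely many patches $\{(x',\varphi(x'),t):(x',t)\in V\times I_0\}$,
in rotated coordinates. Here $V$ is a cube of side $r_{j_0}$, $I_0$ is an interval of
length $r_{j_0}^2$, and $j_0$ depends only on $\Omega$. Fix a patch and put
$f_j(x',t)=\chi_{[j]}(x',\varphi(x'),t)$. For $i\ge j_0$ divide $V\times I_0$ into
boxes of side $r_i$ and duration $r_i^2$. Let $\mathbb E_i$ be the corresponding
conditional expectation. Bernstein's inequality gives
\begin{equation}\label{fine}
\|f_j-\mathbb E_if_j\|_{L^\infty}\le C2^{j-i}\beta_j\qquad(i\ge j).
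\end{equation}

Now let $j_0\le i<j$. Put $l=\lfloor(j-i)/4\rfloor$ and $M=2^l$. On a cube of side
$Mr_j$ containing $x'$, the graph of $\varphi$ is within $C(Mr_j)^2$ of its tangent
plane at $x'$. Replacing the graph by this plane changes $\chi_{[j]}$ by at most
$C\beta_jM^2r_j\le C\beta_jM^{-2}$, because $M^4\le2^j$. Hence
\[
|\mathbb E_{j-l}f_j(x',t)|\le C\beta_j\{F_I(x')+M^{-2}\},
\]
where $I$ is the rescaled time interval of the box containing $(x',t)$. Since
$F_I\le1$ and $\mathbb E_i=\mathbb E_i\mathbb E_{j-l}$, Lemma \ref{equi} gives
\begin{equation}\label{coarse}
\|\mathbb E_if_j\|_{L^{2d+2}(V\times I_0)}\le C2^{-c(j-i)}\beta_j\qquad(j_0\le i<j).
\end{equation}

Let $f=\sum_{j\le J}f_j$ be the restriction of $S_\delta\chi$ to the patch. Put
$d_{j_0}=\mathbb E_{j_0}f$ and $d_i=\mathbb E_if-\mathbb E_{i-1}f$ for $i>j_0$. By
\eqref{fine} and \eqref{coarse},
$\|d_i\|_{L^{2d+2}}\le C\sum_j2^{-c|i-j|}\beta_j$. Burkholder's inequality
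\cite{Bur} states that $\|f\|_{L^s}\le C_s\|(\sum|d_i|^2)^{1/2}\|_{L^s}$ for
$1<s<\infty$. With the inequalities of Minkowski and Young it gives
\[
\|f\|_{L^{2d+2}}\le C\Big(\sum_i\|d_i\|^2_{L^{2d+2}}\Big)^{1/2}
\le C\|(\beta_j)\|_{\ell^2}\le C\delta .\qedhere
\]
\end{proof}

\section{Two-scale expansion and proof of Theorem \ref{notime}}

In this section we construct the first-order approximation and estimate its boundary
layer. Let $\Omega$ and $p$ be as in Theorem \ref{main}. We take $\omega_0$ so small
that $\delta$ is less than the width of a tubular neighborhood of $\partial\Omega$.
Put
\[
\Sigma=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}\times(0,T),\qquad
[v]=\sup_t\Big(\fint_{t-\delta^2}^t\int_{\R^d}|v|^2\Big)^{1/2}.
\]
We write $L^2H^1$ and $L^\infty L^2$ for mixed spaces on $\R\times\R^d$. We shall use
the elementary inequality
\begin{equation}\label{layer}
\int_{\dist(x,\partial\Omega)<s}|v|\,dx\le Cs\|v\|_{W^{1,1}(\R^d)}\qquad(s>0).
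\end{equation}

\begin{lemma}\label{prod}
If the spectrum of $v$ lies in $\{|\Xi|_*\le1/\delta\}$, then
\begin{gather*}
\|fv\|_2\le C\|f\|_{(\delta)}\|v\|_2,\qquad
[fv]\le C\|f\|_{(\delta)}\|v\|_{L^\infty L^2},\\
\|fv\|_{L^2(\Sigma)}\le C\delta^{1/2}\|f\|_{(\delta)}\|v\|_2^{1/2}\|v\|_{L^2H^1}^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Since $v=S_\delta v$, we have $|v|^2\le C|\Phi_\delta|*|v|^2$. So for any measurable
set $E$,
\[
\int_E|fv|^2\le C\int|v|^2\,\big(|\Phi_\delta|*(1_E|f|^2)\big)
\le C\|f\|_{(\delta)}^2\int\frac{|v(X)|^2\,dX}{(1+\dist_*(X,E)/\delta)^4},
\]
where $\dist_*$ is the distance for $|\cdot|_*$. Take $E=\R^{d+1}$, then
$E=\R^d\times(t-\delta^2,t)$, and then $E=\Sigma$. In the last case apply
\eqref{layer} to $|v|^2$ with $s=2^l\delta$, and sum over $l\ge0$.
\end{proof}

Let $u\in W^{2,1}_2(\R^{d+1})$ have norm at most one. With $b$ as in \eqref{b}, define
\begin{equation}\label{z}
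k=S_{2\delta}\nabla u,\qquad z=\dv\Gamma*(bk).
\end{equation}
If $k$ were constant, $z$ would be the classical term $\chi k$.

\begin{lemma}\label{zlem}
We have
\begin{align}
\|\nabla z-(\nabla\chi)k\|_2+\|z\|_{L^\infty L^2}&\le C\delta,\label{z1}\\
\delta^{-1}\|z\|_{L^2(\Sigma)}+\|\nabla z\|_{L^2(\Sigma)}&\le C\delta^{1/2}.\label{z2}
\end{align}
\end{lemma}

\begin{proof}
Put $k_j=S_{8r_j}k$ and $b_j=\Delta_jb$. Note that
$|\xi||\Xi|_*\le|\xi|^2+|\lambda|$. So Plancherel's theorem and the embedding
$W^{2,1}_2\subset L^\infty H^1$ give
\begin{equation}\label{k}
\begin{gathered}
\|k\|_{L^2H^1}+\|k\|_{L^\infty L^2}\le C,\qquad \|\nabla u-k\|_2\le C\delta,\\
\|\tau_Yk-k\|_2\le C|Y|_*,\qquad \sum_jr_j^{-2}\|k-k_j\|_2^2\le C .
\end{gathered}
\end{equation}
Lemma \ref{prod} applies to $k$, to $k_j$ and to their translates. The spectra of
$b_jk_j$ and $(\nabla\chi_{[j]})k_j$ lie in $\mathcal R_j$. Hence, in the sense of
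distributions,
\[
z=z'+\sum_j\dv v_j,\qquad v_j=\Gamma_j*(b_jk_j),\qquad
z'=\dv\Gamma*\sum_jb_j(k-k_j).
\]
By \eqref{aj}, \eqref{k} and the Cauchy--Schwarz inequality,
\begin{equation}\label{hi}
\sum_j\big\{\|b_j(k-k_j)\|_2+\|(\nabla\chi_{[j]})(k-k_j)\|_2\big\}
\le C\sum_ja_j\|k-k_j\|_2\le C\delta .
\end{equation}
The energy estimate for the heat equation then gives
\begin{equation}\label{zp}
\|z'\|_{L^2H^1}+\|z'\|_{L^\infty L^2}\le C\delta .
\end{equation}

\emph{The gradient.} We have $\chi_{[j]}=\dv\Gamma_j*b_j$. So, suppressing indices,
\[
e_j:=\nabla\dv v_j-(\nabla\chi_{[j]})k_j
=\int\nabla^2\Gamma_j(Y)\,(\tau_{-Y}b_j)\,(\tau_{-Y}k_j-k_j)\,dY .
\]
By Lemma \ref{prod}, \eqref{kernel} and \eqref{k}, $\|e_j\|_2\le Cr_ja_j$. The spectra
of the $e_j$ have bounded overlap, so $\|\sum e_j\|_2\le C\delta$. With \eqref{hi} and
\eqref{zp} this bounds the first term in \eqref{z1}.

\emph{Fixed times.} By Lemma \ref{prod} and \eqref{kernel}, $[v_j]\le Cr_j^2a_j$. The
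spatial spectrum of $v_j$ lies in $\{|\xi|\le3/r_j\}$, and
$|\xi|^2\sum_{r_j\le3/|\xi|}r_j^2\le C$. Apply Plancherel's theorem in $x$ and the
Cauchy--Schwarz inequality in $j$ to get
\[
\Big[\sum_j\dv v_j\Big]^2\le C\sum_jr_j^{-2}[v_j]^2\le C\delta^2 .
\]
Thus $[z]\le C\delta$. The energy inequality for $(\partial_t+1-\Delta)z=\dv(bk)$ on
$(t-\delta^2,t)$ now gives
\[
\|z(t)\|_{L^2(\R^d)}\le C[z]+C\delta[bk]\le C\delta .
\]
This completes the proof of \eqref{z1}.

\emph{The layer.} The bound for $\nabla z$ in \eqref{z2} follows from \eqref{z1} and
Lemma \ref{prod}. Next,
\[
\dv v_j-\chi_{[j]}k=\int\nabla\Gamma_j(Y)\,(\tau_{-Y}b_j)\,(\tau_{-Y}k_j-k)\,dY ,
\]
and $\|\tau_{-Y}k_j-k\|_2\le C(r_j+|Y|_*)$. By Lemma \ref{prod}, the $L^2(\Sigma)$
norm of this function is at most $C\delta^{1/2}r_j^{3/2}a_j$. Sum over $j$, and use
\eqref{layer} and \eqref{zp} for $z'$. We obtain
\[
\|z-\chi k\|_{L^2(\Sigma)}\le C\delta^{3/2}.
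\]
Lemma \ref{prod} also gives $\|(\chi-S_\delta\chi)k\|_{L^2(\Sigma)}\le C\delta^{3/2}$.

It remains to estimate $(S_\delta\chi)k$. Put $s=2d+2$ and $s'=2+2/d$, so that
$1/s+1/s'=1/2$. Since $|\nabla S_\delta\chi|\le C$, Theorem \ref{trace} gives
$\|S_\delta\chi\|_{L^s(\Sigma)}\le C\delta^{1+1/s}$. By \eqref{layer} and the
embedding $L^2H^1\cap L^\infty L^2\subset L^{2+4/d}$,
\[
\int_\Sigma|k|^{s'}\le C\delta\int_{\R^{d+1}}|k|^{1+2/d}(|k|+|\nabla k|)\le C\delta .
\]
H\"older's inequality gives $\|(S_\delta\chi)k\|_{L^2(\Sigma)}\le C\delta^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notime}]
Recall that $\e=1$. Let $\omega=\N_{1,p}(\rs;1)$. If $\omega=0$, then $A$ does not
depend on $x$, and we take $\bar A=A$. If $\omega>\omega_0$, we take $\bar A=I$ and
use the energy estimate. Otherwise let $\bar A$ be given by Lemma \ref{Abar}, and put
$\bar P=\partial_t+1-\dv(\bar A\nabla)$. We must prove that
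\begin{equation}\label{goal}
\|u_1-\bar u\|_{L^2(\Omega_T)}\le C\delta\|\bar u\|_W
\end{equation}
whenever $Pu_1=\bar P\bar u$ in $\Omega_T$ and $u_1=\bar u$ on the parabolic boundary.
The argument below applies to any $\omega\in(0,\omega_0]$ with
$\omega\ge\N_{1,p}(\rs;1)$.

Extend $\bar u$ to $W^{2,1}_2(\R^{d+1})$, and normalize the extension to have norm
one. Define $k$ and $z$ by \eqref{z} with $u=\bar u$, and put
$e=\nabla z-(\nabla\chi)k$. Then
\[
(\partial_t+1)z=\dv\mathcal F,\qquad \mathcal F=\nabla z+bk=(q-\bar A)k+e .
\]
Since $q=A+A\nabla\chi$, it follows that
\[
P(\bar u+z)-\bar P\bar u=\dv R,\qquad R=(A-\bar A)(k-\nabla\bar u)+(I-A)e .
\]
By \eqref{z1}, \eqref{k} and Lemma \ref{prod}, $\|R\|_2\le C\delta$ and
$\|\mathcal F\|_{L^2(\Sigma)}\le C\delta^{1/2}$.

Put $\zeta(x)=(1-\dist(x,\partial\Omega)/\delta)_+$ and
$w=u_1-\bar u-(1-\zeta)z$. Then $w\in L^2(0,T;H^1_0(\Omega))$ and
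$\|w(0)\|_{L^2(\Omega)}\le C\delta$. Also $Pw=-\dv R+P(\zeta z)$. So for
$\psi\in L^2(0,T;H^1_0(\Omega))$,
\[
\int_0^T\langle Pw,\psi\rangle=\int_{\Omega_T}
\big\{R\cdot\nabla\psi-\mathcal F\cdot\nabla(\zeta\psi)+A\nabla(\zeta z)\cdot\nabla\psi\big\}.
\]
Using \eqref{z2} and Poincar\'e's inequality
$\|\psi\|_{L^2(\Sigma)}\le C\delta\|\nabla\psi\|_{L^2(\Sigma)}$, we obtain
\begin{equation}\label{res}
\Big|\int_0^T\langle Pw,\psi\rangle\Big|
\le C\delta\|\nabla\psi\|_{L^2(\Omega_T)}+C\delta^{1/2}\|\nabla\psi\|_{L^2(\Sigma)}.
\end{equation}
The choice $\psi=w$ gives $\|\nabla w\|_{L^2(\Omega_T)}\le C\delta^{1/2}$. By
\eqref{z2} and \eqref{layer}, and after undoing the normalization,
\begin{equation}\label{rellich}
\|\nabla u_1\|_{L^2(\Sigma)}\le C\delta^{1/2}\|\bar u\|_W .
\end{equation}

Let $v$ solve $(-\partial_t+1)v-\dv(A^*\nabla v)=w$ in $\Omega_T$, with $v=0$ on
$S_T$ and at $t=T$. The matrix $A^*(x,T-t)$ has the same modulus $\rs$ as $A$. Hence
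\eqref{rellich} applies to $v(x,T-t)$ with the same $\delta$. The comparison solution
now belongs to another matrix independent of $x$, and by Lemma \ref{DK} its $W$ norm
is at most $C\|w\|_{L^2(\Omega_T)}$. Together with the energy estimate, this gives
\[
\delta^{-1/2}\|\nabla v\|_{L^2(\Sigma)}+\|\nabla v\|_{L^2(\Omega_T)}
+\|v(0)\|_{L^2(\Omega)}\le C\|w\|_{L^2(\Omega_T)} .
\]
Therefore, by \eqref{res},
\[
\|w\|^2_{L^2(\Omega_T)}=\int_0^T\langle Pw,v\rangle+\int_\Omega w(0)\cdot v(0)
\le C\delta\|w\|_{L^2(\Omega_T)} .
\]
Since $\|z\|_{L^2(\Omega_T)}\le C\delta$, this proves \eqref{goal}.
\end{proof}

\section{Convergence rates and proof of Theorem \ref{main}}

In this section $A$ is uniformly almost periodic, and we compare $\bar A(t)$ with
$\hat A$. Denote mean values by $\langle\cdot\rangle$. We recall from
\cite[Theorem 6.8 and Remark 6.9]{GShi} that
$\hat A=\lim_{S\to\infty}\langle q_S\rangle$.

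\begin{lemma}\label{time}
For all $j\ge0$,
$\|S_{r_j}(\bar A-\hat A)\|_\infty\le C\{\rt(c_0^2r_j^2)+a_j\}$.
\end{lemma}

\begin{proof}
For $j>J$ the number $a_j$ is a fixed positive constant, so we may assume $j\le J$.
We have $\chi=\dv(\Gamma*b)$. By \eqref{kernel} and \eqref{b},
$\|\Gamma*b\|_{(\delta)}\le C\sum_ir_i^2a_i\le C\delta$. For $S\ge1$,
\[
\big(\partial_t+S^{-2}-\dv A\nabla\big)(\chi_S-\chi)=(1-S^{-2})\dv(\Gamma*b).
\]
So Lemma \ref{energy} gives $\|q_S-q\|_{(S)}\le C\delta$. Hence
$|\hat A-\langle q\rangle|\le C\delta\le Ca_j$.

By \eqref{weq}, \eqref{west} and Bochner's criterion, $S_{r_j}q$ is uniformly almost
periodic. Thus $v=S_{r_j}\bar q-\langle q\rangle$ is an almost periodic function of
$t$ with mean zero. For $Y=(0,s)$, $Z=(z,\sigma)$ and any $z\in\R^d$, estimate
\eqref{diff} with $i=j$ gives
\[
\|v(\cdot+s)-v(\cdot+\sigma)\|_\infty\le\|S_{r_j}(\tau_Yq-\tau_Zq)\|_\infty
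\le C\{\|\tau_YA-\tau_ZA\|_\infty+a_j\}.
\]
By Lemma \ref{bern} with $H=\{0\}\times\R$, we get
$\|v\|_\infty\le C\{\rt(c_0^2r_j^2)+a_j\}$. Finally,
$S_{r_j}(\bar A-\hat A)=\Theta_{N\delta}*v+\langle q\rangle-\hat A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the normalizations of Section 2, and assume $\|u_0\|_W=1$. If
$\N_{1,p}(\rs;1)\ge\omega_0$, the energy estimate suffices. Otherwise take any
$\omega$ with $\N_{1,p}(\rs;1)<\omega\le\omega_0$. At the end we let $\omega$
decrease to $\N_{1,p}(\rs;1)$.

Put $B=\bar A-\hat A$, and let $\bar u$ solve the problem for $\bar P$ with the same
data as $u_0$. Then $\bar P(\bar u-u_0)=\dv(B\nabla u_0)\in L^2(\Omega_T)$, so
$\|\bar u\|_W\le C$ by Lemma \ref{DK}. In view of \eqref{goal}, it remains to
estimate $\bar u-u_0$.

Let $\|\Psi\|_{L^2(\Omega_T)}=1$. Let $v$ solve $\bar P^*v=\Psi$, with $v=0$ on $S_T$
and at $t=T$. Then $\|v\|_W\le C$, and
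\[
\int_{\Omega_T}(\bar u-u_0)\cdot\Psi=-\int_\R B(t):G(t)\,dt,\qquad
G(t)=1_{(0,T)}(t)\int_\Omega\nabla v\otimes\nabla u_0\,dx .
\]
Put $\varpi(r)=\sup_{|\sigma|\le r^2}\|G(\cdot+\sigma)-G\|_{L^1(\R)}$. Since
$\varpi(sr)\le(1+s^2)\varpi(r)$, we have
$\|G-S_{4r}G\|_{L^1(\R)}\le C\varpi(r)$. Also $S_{4r_j}\Delta_j=0$ for $j\ge1$. So
Lemma \ref{time} gives
\begin{equation}\label{BG}
\Big|\int B:G\Big|\le C\{\rt(c_0^2)+a_0\}
+C\sum_{j\ge1}\{\rt(c_0^2r_j^2)+a_j+a_{j-1}\}\,\varpi(r_j).
\end{equation}

To estimate $\varpi$, extend $u_0$ and $v$ to $W^{2,1}_2(\Omega\times\R)$ by
reflection and cutoff in $t$. The extension of $v$ still vanishes on
$\partial\Omega\times\R$. Since $|G|\le C$, the two jumps of $G$ contribute at most
$Cr^2$ to $\varpi(r)$. In the remaining terms we integrate by parts in $x$, moving
the gradient off the factor that carries the time difference. This gives
\begin{equation}\label{varpi}
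\varpi(r)\le Cr^2+C\sup_{|\sigma|\le r^2}
\|u_0(\cdot,\cdot+\sigma)-u_0\|_{L^2(\partial\Omega\times\R)} .
\end{equation}

Suppose that $g$ does not depend on $t$. The lateral values of $u_0$ are then
$e^{-t}g(x)$, so $\varpi(r)\le Cr^2$. By \eqref{aj} and monotonicity, the right side
of \eqref{BG} is at most $C\delta+C\N_{1,1}(\rt;1)$. This proves \eqref{rate2}.

For general $g$, let $\tilde u(\lambda)$ be the Fourier transform of $u_0$ in $t$.
The trace and interpolation inequalities give
\[
|\lambda|^{3/2}\|\tilde u\|^2_{L^2(\partial\Omega)}
\le C|\lambda|^{3/2}\|\tilde u\|_{L^2(\Omega)}^{3/2}\|\tilde u\|_{H^2(\Omega)}^{1/2}
\le C\big\{\lambda^2\|\tilde u\|^2_{L^2(\Omega)}+\|\tilde u\|^2_{H^2(\Omega)}\big\}.
\]
Moreover $\sum_jr_j^{-3}\min(1,r_j^4\lambda^2)\le C|\lambda|^{3/2}$. So \eqref{varpi}
and Plancherel's theorem give $\sum_jr_j^{-3}\varpi(r_j)^2\le C$. By the
Cauchy--Schwarz inequality, the right side of \eqref{BG} is at most
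$C\delta+C\N_{3/4,2}(\rt;1)$. This proves \eqref{rate1}.
\end{proof}

\section{Lower bounds and proof of Theorem \ref{sharp}}

The upper bounds in Theorem \ref{sharp} follow from Theorem \ref{main}. It is enough
to prove each term of the lower bounds separately. We take $m=1$; for $m>1$ use
decoupled copies. Our examples are built from one lacunary series.

Let $\varrho$ be $\varrho_1$ or $\varrho_2$, and let $\varsigma\in\{0,1\}$. For
$k\in\mathbb Z$ put $\epsilon_k=\varrho(\pi2^k)/16$ and
$\alpha_k=\epsilon_k-\epsilon_{k+1}\ge0$. Define
\[
\beta(y)=\sum_{k\in\mathbb Z}\alpha_k\big(\cos2^{-k}y+\varsigma\sin2^{-k}y\big).
\]
This function is uniformly almost periodic, has mean zero, and satisfies
$|\beta|\le1/8$. Let $\pi2^{k-1}\le R<\pi2^k$. Reducing $y$ modulo $\pi2^k$, we find
$z$ with $|z|\le R$ and
\begin{equation}\label{modb}
\|\beta(\cdot+y)-\beta(\cdot+z)\|_\infty\le2\sqrt2\,\epsilon_k\le\varrho(R)/4 .
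\end{equation}
For $L>0$ put $B=\beta(L\,\cdot)$ and $\nu_k=2^{-k}L$. For $s>0$, let
$\mathcal T_s$ be the set of finite sums
\[
\Psi(t)=\gamma_*+\sum_{\nu_k>1}\gamma_k\cos\nu_kt,\qquad \gamma_*,\gamma_k\ge0,\qquad
\gamma_*^2+\sum\nu_k^{2s}\gamma_k^2\le1 .
\]

\begin{lemma}\label{lac}
Let $0<\ell\le1$. There is $c>0$, depending only on $\ell$ and $s$, such that
\begin{align}
\int_0^\ell(\ell-t)B\,dt&\ge c\,\N_{1,1}(\varrho;L)&&\text{if }\varsigma=1,\label{l1}\\
\sup_{\Psi\in\mathcal T_s}\int_0^\ell(\ell-t)B\Psi\,dt&\ge c\,\N_{s,2}(\varrho;L)
&&\text{if }\varsigma=0.\label{l2}
\end{align}
\end{lemma}

\begin{proof}
Put $\alpha_*=\sum_{\nu_k\le1}\alpha_k$. We have $\varrho(Lr)\le16\epsilon_k$ for
$r\ge\pi/\nu_k$, and $\epsilon_k=\sum_{i\ge k}\alpha_i$. So Young's inequality for
sequences gives
\begin{equation}\label{hardy}
\N_{s,p}(\varrho;L)\le C\|(\nu_k^{-s}\epsilon_k)_{\nu_k>1}\|_{\ell^p}
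\le C\alpha_*+C\|(\nu_k^{-s}\alpha_k)_{\nu_k>1}\|_{\ell^p}.
\end{equation}
For $\nu>0$,
\[
\int_0^\ell(\ell-t)\cos\nu t\,dt=\frac{1-\cos\nu\ell}{\nu^2},\qquad
\int_0^\ell(\ell-t)\sin\nu t\,dt=\frac{\nu\ell-\sin\nu\ell}{\nu^2}.
\]
The sum of these integrals is at least $c\min(1,\nu^{-1})$, and this proves
\eqref{l1}. The first integral is always nonnegative, and it is at least $c$ for
$\nu\le1$. Expanding products of cosines, we see that the integral in \eqref{l2} is
at least $c(\gamma_*\alpha_*+\sum\gamma_k\alpha_k)$. Optimize over $\gamma$ and use
\eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In each example we prescribe $u_0$, which determines the data $F,g,h$. Put
$\mathsf e=\|u_\e-u_0\|_{L^2(\Omega_T)}$.

\emph{The spatial term.} Let $\varrho=\varrho_1$, $L=\e^{-1}$ and
\[
A=\operatorname{diag}\big((1+\beta(y_1))^{-1},1,\dots,1\big).
\]
Then $\hat A=I$ and $\rt=0$. By \eqref{modb}, both $\rs$ and $\rho$ are at most
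$\varrho_1$. The class of coefficients is invariant under rigid motions in $x$. So we
may assume that $(x_-,3\ell)\times B'\subset\Omega$, for some $\ell\le1$ and some
ball $B'\subset\R^{d-1}$, in one of the following two ways. In the \emph{flat case},
$x_-=0$ and $\{0\}\times B'\subset\partial\Omega$. In the \emph{interior case}, which
is available in every domain, $x_-=-2\ell$.

Let $f\in H^1(x_-,3\ell)$ vanish for $|x_1|\ge\ell$, and put
$U_0(x_1)=\int_{x_-}^{x_1}f$. Fix $\psi\in C_0^\infty(B'\times(0,T))$ with
$\int\psi^2=1$. Let $u_0=U_0(x_1)\psi(x',t)$ for $x_-<x_1<2\ell$, cut off smoothly
between $2\ell$ and $3\ell$, and extended by zero. Then $g=h=0$ and
$\|u_0\|_W\le C\|f\|_{H^1}$.

Put $U_\e(x_1)=\int u_\e\psi\,dx'dt$. On $(x_-,2\ell)$ we have
$\|U_\e-U_0\|_{L^2}\le\mathsf e$. The equations for $u_\e$ and $u_0$ give
\[
\big((1+B)^{-1}U_\e'-f\big)'=-\int(u_\e-u_0)(\partial_t+\Delta_{x'})\psi\,dx'dt .
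\]
Integrating twice, we find constants $c_1,c_2$ such that, uniformly on $(x_-,2\ell)$,
\[
U_\e-U_0=c_1+c_2\int_{x_-}^{x_1}(1+B)+\int_{x_-}^{x_1}Bf+O(\mathsf e),
\qquad c_1=(U_\e-U_0)(x_-).
\]
On $(\ell,2\ell)$ the last integral equals the constant $\int Bf$, while the first
has slope at least $1/2$. Hence $|c_2|+|c_1+\int Bf|\le C\mathsf e$. In the flat case
$c_1=0$. In the interior case, restriction to $(-2\ell,-\ell)$ gives
$|c_1|\le C\mathsf e$. In both cases
\[
\Big|\int Bf\Big|\le C\mathsf e .
\]

In the flat case take $\varsigma=1$ and $f=(\ell-x_1)_+$. Then \eqref{l1} gives
$\mathcal E_0(\e)\ge c\,\N_{1,1}(\varrho_1;\e^{-1})$. In the interior case take
$\varsigma=0$ and $f=(\ell-|x_1|)_+\Psi(x_1)$ with $\Psi\in\mathcal T_1$. The
frequencies $\nu_k>1$ are separated, so $\|f\|_{H^1}\le C$. Since $Bf$ is even,
\eqref{l2} gives $\mathcal E_0(\e)\ge c\,\N_{1,2}(\varrho_1;\e^{-1})$. Both bounds
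hold also for $\mathcal E\ge\mathcal E_0$.

\emph{The temporal term.} Let $\varrho=\varrho_2$, $L=\e^{-2}$, $\ell=\min(T,1)$ and
$A(y,s)=(1+\beta(s))I$. Then $\hat A=I$, $\rs=0$ and $\rt\le\varrho_2$. Let
$\varphi_1>0$ be the first Dirichlet eigenfunction of $-\Delta$ in $\Omega$, with
eigenvalue $\lambda_1$. The function $y(t)=\int_\Omega(u_\e-u_0)\varphi_1$ satisfies
\[
y'+\lambda_1(1+B)y=B\int_\Omega\varphi_1\Delta u_0,\qquad y(0)=0 .
\]
Multiplying by $(\ell-t)_+$ and integrating, we get
\begin{equation}\label{tred}
\Big|\int_0^\ell(\ell-t)B(t)\int_\Omega\varphi_1\Delta u_0\,dx\,dt\Big|\le C\mathsf e .
\end{equation}
Take $\varsigma=1$ and $u_0=\varphi_1$, so that $g=0$. Then \eqref{l1} gives
$\mathcal E_0(\e)\ge c\,\N_{1,1}(\varrho_2;\e^{-2})$.

Finally take $\varsigma=0$. For $\nu\ge1$ and a small $c_\Omega>0$, put
\[
V_\nu(x)=\big(1-c_\Omega^{-1}\nu^{1/2}\dist(x,\partial\Omega)\big)_+^2 .
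\]
Then $|V_\nu|\le1$ and $|\nabla V_\nu|+|\nabla^2V_\nu|\le C\nu$, and $V_\nu$ is
supported in a layer of measure at most $C\nu^{-1/2}$. Since $V_\nu=1$ on
$\partial\Omega$,
\[
\kappa_\nu:=\int_\Omega\varphi_1\Delta V_\nu=\lambda_1\int_\Omega(1-V_\nu)\varphi_1\ge c>0 .
\]
Given $\Psi\in\mathcal T_{3/4}$, let
\[
u_0=\gamma_*\frac{V_1}{\kappa_1}
+\sum_{\nu_k>1}\gamma_k\cos(\nu_kt)\frac{V_{\nu_k}}{\kappa_{\nu_k}} .
\]
Then $\int_\Omega\varphi_1\Delta u_0=\Psi$, and
\[
\|u_0\|_W^2\le C\gamma_*^2
+C\sum_{k,l}\gamma_k\gamma_l\nu_k\nu_l\min(\nu_k^{-1/2},\nu_l^{-1/2})
\le C\gamma_*^2+C\sum_k\nu_k^{3/2}\gamma_k^2\le C .
\]
By \eqref{tred} and \eqref{l2},
$\mathcal E(\e)\ge c\,\N_{3/4,2}(\varrho_2;\e^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\rs$ is bounded and $\rs\le\rho$ on $[1,\infty)$, we have
$\N_{1,p}(\rs;\e^{-1})\le C\eta_p(\e)$. By monotonicity,
$\rho(R)\le2\eta_p(\e)/(\e R)$ for $R\le1/\e$. Hence, for $\e^2\le r\le1$,
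\[
\rt(r/\e^2)\le\rho(r^{1/2}/\e)\le C\eta_p(\e)r^{-1/2}.
\]
The bound $\rt(r/\e^2)\le C\eta_p(\e)r^{-1/2}$ also holds for $r<\e^2$, because
$\eta_p(\e)\ge\e$. Thus $\N_{3/4,2}(\rt;\e^{-2})\le C\eta_p(\e)$, and \eqref{rate1}
gives the estimate. For the necessity of the integral condition, use the interior
example above. It has $\rho\le\varrho$, and its relative error is at least
\[
c\,\N_{1,2}(\varrho;\e^{-1})=c\,\e\Big(\int_0^{1/\e}R\varrho(R)^2\,dR\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGK} S. Armstrong, A. Gloria and T. Kuusi, Bounded correctors in almost
periodic homogenization, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 393--426.

\bibitem{AS} S. Armstrong and Z. Shen, Lipschitz estimates in almost-periodic
homogenization, \emph{Comm. Pure Appl. Math.} 69 (2016), 1882--1923.

\bibitem{AL} M. Avellaneda and F. Lin, Compactness methods in the theory of
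homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour
les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci. \'Ecole
Norm. Sup.} 14 (1981), 209--246.

\bibitem{Bur} D. L. Burkholder, Martingale transforms, \emph{Ann. Math. Statist.} 37
(1966), 1494--1504.

\bibitem{DK} H. Dong and D. Kim, On the $L_p$-solvability of higher order parabolic
and elliptic systems with BMO coefficients, \emph{Arch. Ration. Mech. Anal.} 199
(2011), 889--941.

\bibitem{GS17} J. Geng and Z. Shen, Convergence rates in parabolic homogenization
with time-dependent periodic coefficients, \emph{J. Funct. Anal.} 272 (2017),
2092--2113.

\bibitem{GS20} J. Geng and Z. Shen, Homogenization of parabolic equations with
non-self-similar scales, \emph{Arch. Ration. Mech. Anal.} 236 (2020), 145--188.

\bibitem{GShi} J. Geng and B. Shi, Quantitative estimates in almost periodic
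homogenization of parabolic systems, arXiv:2403.07672.

\bibitem{GX} J. Geng and Q. Xu, Sharp error estimates in stochastic homogenization of
parabolic systems with time-dependent coefficients, arXiv:2605.18201.

\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, Homogenization and boundary layers,
\emph{Acta Math.} 209 (2012), 133--178.

\bibitem{Koz} S. M. Kozlov, Averaging of differential operators with almost periodic
rapidly oscillating coefficients, \emph{Mat. Sb.} 107 (1978), 199--217.

\bibitem{NWXZ} W. Niu, Y. Wang, Y. Xu and J. Zhuge, Quantitative estimates in
quasiperiodic elliptic homogenization with arbitrary frequencies, arXiv:2611.39294.

\bibitem{Shen} Z. Shen, Convergence rates and H\"older estimates in almost-periodic
homogenization of elliptic systems, \emph{Anal. PDE} 8 (2015), 1565--1601.

\bibitem{SZ} Z. Shen and J. Zhuge, Approximate correctors and convergence rates in
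almost-periodic homogenization, \emph{J. Math. Pures Appl.} 110 (2018), 187--238.

\bibitem{Sus} T. A. Suslina, Homogenization of the Dirichlet problem for elliptic
systems: $L_2$-operator error estimates, \emph{Mathematika} 59 (2013), 463--476.

\bibitem{Tar} L. Tartar, \emph{The General Theory of Homogenization}, Springer, 2009.

\bibitem{ZKO} V. V. Zhikov, S. M. Kozlov and O. A. Ole\u{\i}nik, Averaging of
parabolic operators with almost periodic coefficients, \emph{Mat. Sb.} 117 (1982),
69--85.

\end{thebibliography}
\end{document}
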